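\documentclass{amsart}

\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[A Rationality Criterion]
{A Rationality Criterion For Virtually Special Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(G)$ be the division closure of $\C G$ among the operators
affiliated to the group von Neumann algebra of $G$.  Suppose $G$ acts
properly, cocompactly and virtually specially on a CAT(0) cube complex.
We prove that an affiliated operator lies in $D(G)$ exactly when its
commutator with each half-space has finite von Neumann rank over the
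stabilizer of that half-space.  We also prove that the bounded elements
of $D(G)$ form the rational closure of $\C G$ in $C_r^*(G)$ exactly when
$G$ is hyperbolic.  For free groups of finite rank these are theorems of
Duchamp, Reutenauer and Linnell.

\medskip
\noindent\textbf{R\'esum\'e} --
Pour un groupe $G$ virtuellement sp\'ecial et cocompact, nous
caract\'erisons les \'el\'ements de $D(G)$ par le rang de leurs
commutateurs avec les demi-espaces.  Les \'el\'ements born\'es de $D(G)$
forment la cl\^oture rationnelle de $\C G$ dans $C_r^*(G)$ si et
seulement si $G$ est hyperbolique.
\end{abstract}

\keywords{affiliated operator, division closure, special cube complex}
\subjclass[2020]{Primary: 22D25; Secondary: 20C07, 20F65, 46L10}

\maketitle

\section{Introduction}

Let $G$ be a group and let $L^2(G)$ be the Hilbert space with
orthonormal basis $G$.  The algebra $\C G$ acts on it by left
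multiplication, with norm closure $C_r^*(G)$ and weak closure $W(G)$.
The operators affiliated to $W(G)$ form a $*$-regular ring $U(G)$, and
each $u\in U(G)$ has expressions $u=s^{-1}a=bt^{-1}$ with
$a,b,s,t\in W(G)$.  Write $D(G)$ for the division closure of $\C G$ in
$U(G)$.  Write $S(G)$ for the rational closure of $\C G$ in $C_r^*(G)$,
that is, the set of entries of the inverses of those matrices over
$\C G$ which are invertible over $C_r^*(G)$.

For free $G$, Connes \cite[p.~342]{connes} asked whether $S(G)$ is
characterized by having finite rank commutators with a certain operator
$P$ built from the Cayley tree.  Duchamp and Reutenauer \cite{duchreut}
showed that it is.  Linnell \cite[theorem 1.1]{linnell} then proved that
$u\in D(G)$ if and only if $sPb-aPt$ and $sP^{-1}b-aP^{-1}t$ have finite
rank, that $D(G)\cap W(G)=S(G)$, and that $D(G)$ consists of fractions
of elements of $S(G)$.  Miyagawa \cite{miyagawa} obtained the analogous
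results for free semicircular operators.  Recently Yin \cite{yin}
extended the finite rank criterion to all normal tuples with a dual
system, and showed that the description of the bounded elements can fail
in that generality.  In all this work the generators satisfy no
relations: they generate the free field.  Here we extend all three parts
of Linnell's theorem to groups with relations.

Let $G$ act on a CAT(0) cube complex $X$ with base vertex $o$.  For a
half-space $\h$ of $X$, let $G_\h$ be its stabilizer and let $Q_\h$ be
the projection of $L^2(G)$ onto $L^2(\{g\mid g^{-1}o\in\h\})$.  This
commutes with the right action of $G_\h$, so the closure of the image of
\begin{equation}\label{Ecomm}
sQ_\h b-aQ_\h t
\end{equation}
has a von Neumann dimension over $G_\h$, which we call the $G_\h$-rank
of \eqref{Ecomm}.  Let $R(G)$ be the set of $u\in U(G)$ such that this
rank is finite for all $\h$ and for all expressions
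$u=s^{-1}a=bt^{-1}$.  Define $R'(G)$ in the same way, but with one
expression in place of all.

We call the action \emph{virtually special} if it is proper and
cocompact, and some subgroup of finite index embeds in a right-angled
Artin group in such a way that $X$ embeds equivariantly as a convex
subcomplex of the universal cover of the Salvetti complex.  This holds
whenever a subgroup of finite index acts freely with compact special
quotient \cite{hagwise}.  By Agol's theorem \cite[theorem 1.1]{agol} it
holds for every proper cocompact action of a hyperbolic group.

\begin{Thm}\label{Tmain}
Let $G$ have a virtually special action on a CAT(0) cube complex.
\begin{enumerate}[\normalfont (i)]
\item $D(G)=R(G)=R'(G)$.
\item $D(G)\cap W(G)=S(G)$ if and only if $G$ is hyperbolic.
\item If $G$ is hyperbolic, then each $u\in D(G)$ is of the form
$s^{-1}a=bt^{-1}$ with $a,b,s,t\in S(G)$.
\end{enumerate}
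\end{Thm}

Thus the whole of Linnell's theorem holds for every cocompactly
cubulated hyperbolic group, for instance for the fundamental group of a
closed hyperbolic manifold of dimension two or three.  In particular,
for these groups the kernel projection of any matrix over $\C G$ has its
entries in $S(G)$.  Bunina, Miasnikov and Muliarchyk
\cite[theorem B]{bmm} have shown, for all hyperbolic groups, that the
complement of such a projection is equivalent to a projection over
$C_r^*(G)$; their theorem does not assert rationality, and we do not use
it.  For $G=\Z^n$, part (i) says that a measurable function on the torus
is rational if it is rational in each variable, with integrable degree.

To compare (i) with Linnell's criterion, let $G$ be free on
$x_1,\dots,x_n$ and let $X$ be its Cayley tree.  The operator $P$ takes
$g\ne1$ to the first edge of the path from $g$ to $1$.  Its component on
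the edges labelled $x_i$ is $P_i=Q_i+(1-Q_i)\rho_i$, where $Q_i$ is one
of the projections $Q_\h$ and $\rho_ig=gx_i^{-1}$.  Hence
$sP_ib-aP_it=(sQ_ib-aQ_it)(1-\rho_i)$, and $1-\rho_i$ has dense image.
So (i) is Linnell's criterion without the condition on $P^{-1}$, a form
which he asked for and which the criterion of \cite{yin} also has.

We have not been able to decide whether $D(G)\cap W(G)=S(G)$ for
hyperbolic groups which are not cubulated, nor whether (i) holds for
proper cocompact actions which are not virtually special.

\section{Notation, Terminology and Assumed Results}

We write $\tr$ for the canonical trace, unnormalized on matrices, and
$1_Z$ for the projection onto $L^2(Z)$.  The range projection of an
operator is the projection onto the closure of its image.  For a matrix
over $U(G)$, the trace of this projection is denoted by $\rk$.  If $F$
is a $*$-closed division subring of $U(G)$, then the range and kernel
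projections of a matrix over $F$ are over $F$ and have integer traces.
For positive operators, $x\lesssim y$ means that $x\le cy$ for some
constant $c$.  By Douglas's lemma, $ff^*\lesssim hh^*$ if and only if
$\im f\subseteq\im h$.

Let $H\le G$.  We write $E_H\colon W(G)\to W(H)$ for the conditional
expectation, applied entrywise to matrices, and $\dim_H$ and $\rk_H$ for
von Neumann dimension and rank with respect to the right action of $H$.
Dimension is additive, is preserved by induction, and is multiplied by
the index under restriction \cite{lueck}.  The closed $G$-module
generated by an $H$-submodule $M$ has $G$-dimension at most $\dim_HM$.
Rank is lower semicontinuous under strong limits, because a weak limit
of the range projections dominates the range projection of the limit.

The \emph{$H$-support} of a matrix $f$ over $U(G)$ is the least
projection $z$ over $W(H)$ with $zf=f$.  For bounded $f$ it is the range
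projection of $E_H(ff^*)$.  A row $y$ over $U(H)$ has $yf=0$ if and only
if $yz=0$.  Since modules over the regular ring $U(H)$ are flat, it
follows that for a row $\mathbf r$ and a column $\mathbf c$ over $U(G)$,
\begin{equation}\label{Esupport}
\mathbf r\otimes\mathbf c=0\text{ in }U(G)\otimes_{U(H)}U(G)
\iff \mathbf rz=0,\text{ where $z$ is the $H$-support of $\mathbf c$.}
\end{equation}

The set $S(G)$ is a $*$-subring of $W(G)$, and it contains the entries
of the inverse of any matrix over $S(G)$ which is invertible over
$W(G)$.  Every matrix over $S(G)$ has the form $cT^{-1}b$, with $b,c,T$
over $\C G$ and $T$ invertible over $W(G)$ \cite[\S7.1]{cohn}.  If $H$
has finite index, then by viewing operators as matrices over $U(H)$ we
get $S(G)=\bigoplus_gS(H)g$, where $g$ runs over a transversal.  If also
$H$ is normal and $D(H)$ is a division ring, then
$D(G)=\bigoplus_gD(H)g$, since the right hand side is Artinian.

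Right-angled Artin groups are abbreviated to RAAGs, and are finitely
generated.  They are residually torsion-free nilpotent \cite{duchkrob}.
A subgroup generated by some of the standard generators is
\emph{parabolic}.  For a generator $v$, let $A_v$ be generated by the
other generators, and $C_v$ by those of them which commute with $v$.
Let $\T_v$ be the Bass--Serre tree of the HNN extension
$\langle A_v,v\mid[v,C_v]=1\rangle$, with base vertex $A_v$.  The
half-spaces of the universal cover of the Salvetti complex are the
pullbacks of those of the trees $\T_v$.  For a RAAG, $R(G)$ always
refers to this complex, based at $1$.

We assume the following results.
\begin{enumerate}[(A)]
\item (Hughes \cite{hughes}.)  Let $KG$ be a crossed product of a
division ring with a locally indicable group.  Then $KG$ has at most one
division ring of fractions $F$ with this property: if $H\le G$ is
finitely generated and $H/N=\langle Nt\rangle\cong\Z$, then the powers
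of $t$ are independent over the division subring $F_N$ generated by
$KN$.
\item If $G$ is hyperbolic and has a virtually special action, then its
quasiconvex subgroups are separable \cite{hagwise}, and hence so are
double cosets of quasiconvex subgroups \cite{minasyan}.
\item If $C$ is quasiconvex in a hyperbolic group, then the $g$ for
which $C\cap gCg^{-1}$ is infinite form finitely many double cosets
$CgC$ \cite{gmrs}.
\item A group with a virtually special action is hyperbolic if it does
not contain $\Z^2$ (see \cite{genevois}).
\end{enumerate}
Two preliminary lemmas will also be used.

\begin{Lem}\label{Lcopies}
Let $H\le G$, let $f$ be a matrix over $U(G)$, and let $f_1,f_2,\dots$
be its copies in the free product of copies of $G$ amalgamated over $H$.
Then the range projections of $(f_1,\dots,f_n)$ increase to the
$H$-support of $f$.
\end{Lem}
\begin{proof}
They are dominated by the support.  We may assume that $f$ is bounded.
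The matrices $f_jf_j^*-E_H(ff^*)$ are pairwise orthogonal, so
$\frac1n\sum_{j\le n}f_jf_j^*\to E_H(ff^*)$ in $L^2$.  This gives the
reverse inequality in the limit.
\end{proof}

\begin{Lem}\label{Lmal}
Let $C$ be a malnormal quasiconvex subgroup of a hyperbolic group $G$.
Let $b$ be a square matrix over the C*-algebra generated by $G$ and
$W(C)$, with $E_C(b)=0$.
\begin{enumerate}[\normalfont (i)]
\item For each $\epsilon>0$ there is a constant $c$ such that
$\|E_C(b^*xb)\|\le\epsilon\|x\|+c\tr x$ for all positive matrices $x$
over $W(C)$.
\item If $b$ is over $C_r^*(G)$ and $w$ is a projection in $W(C)$, then
$\|wbw\|\to0$ as $\tr w\to0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Both parts reduce to $1\times1$ matrices.

(i) Put $\|b\|_C=\|E_C(b^*b)\|^{1/2}$.  For $g\notin C$ and $x\in W(C)$,
malnormality gives $E_C(g^{-1}xg)=\tr x$.  Hence
$\|xga\|_C\le\|x\|_2\|a\|$ for $a\in W(C)$.  Approximating $x$ in $L^2$
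by elements of $\C C$, we see that the $\|\cdot\|_C$-closure in $W(G)$
of the finite sums $\sum g_ia_i$, with $g_i\in G$ and $a_i\in W(C)$, is
stable under left multiplication by $W(C)$.  It is also stable under $G$
and is norm closed, so it contains $b$.  Since $E_C(b)=0$, we may
approximate $b$ by a sum $b'$ with all $g_i\notin C$.  Now
\[
\|x^{1/2}b\|_C\le\|x\|^{1/2}\|b-b'\|_C+(\tr x)^{1/2}\sum\|a_i\|.
\]

(ii) It suffices to treat $b=g\notin C$.  Let $\pi\colon G\to C$ be a
$C$-equivariant nearest point map.  If $\pi(x_n)$ and $\pi(gx_n)$ both
tended to infinity, then $x_n$ would accumulate at a common limit point
of $C$ and $g^{-1}Cg$, and there is none.  So there is a finite
$F\subseteq C$ such that $(1-1_Z)g(1-1_Z)=0$, where $Z=\pi^{-1}(F)$.  On
each right coset of $C$ we see that $\|w1_Z\|^2\le|F|\tr w$.  Therefore
$\|wgw\|\le2(|F|\tr w)^{1/2}$.
\end{proof}

\section{Proofs}

We begin with the formal properties of the rank in \eqref{Ecomm}.  Let
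$G$ act in any way on $X$.  For $u\in U(G)$, let $p_u$ be the projection
onto the graph of $u$, and put
\[
d_\h(u)=\rk_{G_\h}(1-p_u)Q_\h p_u,\qquad \deg_Xu=\sum_\h d_\h(u),
\]
where $\h$ runs over representatives of the $G$-orbits of half-spaces.
Parts (i) and (ii) of the next lemma follow \cite[\S3]{linnell}.

\begin{Lem}\label{Ldeg}
\begin{enumerate}[\normalfont (i)]
\item The $G_\h$-rank of \eqref{Ecomm} is $d_\h(u)$, for every choice of
$a,b,s,t$.
\item $d_\h(u+u')$ and $d_\h(uu')$ are at most $d_\h(u)+d_\h(u')$.  Also
$d_\h(u^*)=d_\h(u)$, and $d_\h(u^{-1})=d_\h(u)$ if $u$ is invertible.
\item $\deg_X$ is lower semicontinuous for convergence in measure.
\item If $H\le G$ and $u\in U(H)$, then $\deg_Xu$ is the same for $H$ as
for $G$.
\end{enumerate}
\end{Lem}
\begin{proof}
Write $Q=Q_\h$.  If $s,t,su,ut$ are bounded, then
$sQ(ut)-(su)Qt=(-su,s)Q\binom t{ut}$.  The row kills the graph of $u$
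and the column maps into it, so the rank is at most $d_\h(u)$.  For
nonzero divisors $s,t$, the graph is the kernel of the row and the
closure of the image of the column.  This proves (i).  Sums, adjoints
and inverses are now clear.  For products take common denominators $s,t$
and use
\[
sQ(uu't)-(suu')Qt=\bigl(sQ(uu't)-(su)Q(u't)\bigr)
+\bigl((su)Q(u't)-(suu')Qt\bigr).
\]
Convergence in measure implies strong convergence of graph projections,
which gives (iii).  For (iv) take $a,b,s,t\in W(H)$.  On $L^2(HgG_\h)$
the operator \eqref{Ecomm} is induced from its restriction to $L^2(Hg)$,
and this restriction is a copy of the operator \eqref{Ecomm} for $H$ and
$g\h$.
\end{proof}

For $g\in G$, the degree $\deg_Xg$ is twice the number of hyperplanes
separating $o$ from $go$.  So for a cocompact action,
$R(G)=R'(G)=\{u\mid\deg_Xu<\infty\}$ is a $*$-subring of $U(G)$ which is
closed under inverses and contains $D(G)$.  Half-spaces which do not
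separate the orbit of $o$ contribute nothing.  Thus by (iv), if $H$ acts
cocompactly on a convex subcomplex containing $o$, then
\begin{equation}\label{Econvex}
R(H)=R(G)\cap U(H).
\end{equation}
This applies to parabolic subgroups of RAAGs.  Next we compare degrees
on different trees.

\begin{Lem}\label{Lpull}
Let $H$ act without inversions on trees $\T$ and $\T'$.  Let
$f\colon\T\to\T'$ be an equivariant map which preserves base vertices
and takes each edge to an edge or a vertex.  Then
$\deg_{\T'}u\le\deg_{\T}u$ for all $u\in U(H)$.
\end{Lem}
\begin{proof}
Let $\h'$ be a half-space of $\T'$.  Consider the half-spaces $\h$ of
$\T$ whose oriented boundary edge maps onto that of $\h'$.  Counting
crossings along the path from $o$ to a vertex $x$, we get
\[
\chi_{\h'}(f(x))-\chi_{\h'}(f(o))=\sum_\h(\chi_\h(x)-\chi_\h(o)),
\]
where $\chi$ denotes a characteristic function.  The partial sums over
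finite subtrees containing $o$ are bounded by $1$.  Hence
$(1-p_u)Q_{\h'}p_u$ is a strong limit of sums of the operators
$(1-p_u)Q_\h p_u$.  The images belonging to one $H_{\h'}$-orbit of $\h$
generate an $H_{\h'}$-module of dimension at most $d_\h(u)$.  As $\h'$
runs over orbit representatives, each $H$-orbit of half-spaces of $\T$
is used at most once.
\end{proof}

For a RAAG it is known that $D(G)$ is a division ring \cite{los,jzla}.
We need the corresponding fact for $R(G)$.

\begin{Lem}\label{Ldiv}
If $G$ is a RAAG, then $R(G)$ is a division ring.
\end{Lem}
\begin{proof}
The kernel projection of $u\in R(G)$ is $\lim(1+nu^*u)^{-1}$, and so
lies in $R(G)$ by Lemma \ref{Ldeg}.  It is therefore enough to rule out
a projection of finite degree $d$ and trace $\theta\in(0,1)$.  Let
$\mathcal P$ be the set of projections of trace $\theta$ and degree at
most $d$, and suppose it is not empty.  For $p=\sum p_gg\in\mathcal P$
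we have $\|[Q_\h,p]\|\le1$, so
\[
2\sum_g|g|\,|p_g|^2=\sum_\h\sum_{k\in G/G_\h}\|[Q_\h,p]k\|_2^2\le d,
\]
where $|g|$ is word length.  With Lemma \ref{Ldeg}(iii) this shows that
$\mathcal P$ is compact in $L^2(G)$.  By Zorn's lemma there is a minimal
subgroup $H$ such that $W(H)$ contains some $p\in\mathcal P$.  Clearly
$H\ne1$.

Choose a minimal parabolic subgroup $G'$ such that the image $H'$ of $H$
under the retraction $G\to G'$ is nontrivial, and a generator $v$ of
$G'$.  By minimality $H'$ meets no conjugate of $G'\cap A_v$
nontrivially.  So $H\to H'$ kills the vertex stabilizers of $H$ on
$\T_v$, and hence $H\backslash\T_v$ is not a tree.  Counting signed
crossings of a nonseparating edge gives an epimorphism
$\phi\colon H\to\Z$ and an equivariant map from $\T_v$ to a line.  Put
$N=\ker\phi$.  We shall find an element of $\mathcal P$ in $W(N)$, which
is a contradiction.

Let $K=pL^2(H)$ and $Z=\phi^{-1}[0,L)$.  By Lemma \ref{Lpull},
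$\rk_N(1-p)1_Zp\le d$.  Also $\dim_N\overline{1_ZK}$ is at least the
$N$-trace of $1_Zp1_Z$, which is $\theta L$.  Consequently
$k_L=\dim_N(K\cap L^2(Z))$ satisfies $\theta L-d\le k_L\le\theta L$.
The difference $\theta_L=k_L-k_{L-1}$ is the dimension of the closure of
$1_N(K\cap L^2(Z))$, so it increases with $L$.  It follows that
$\theta_L\le\theta$ and $\sum_{L\ge1}(\theta-\theta_L)\le d$.

Now let $H_L=\phi^{-1}(L\Z)$, and decompose $x\in L^2(H)$ as
$x_0+\dots+x_{L-1}$ according to the value of $\phi$ modulo $L$.  The
closure of
\[
\{x_j\mid x\in K,\ x_0=\dots=x_{j-1}=0\}
\]
is the image of a projection $p_j\in W(H_L)$, acting on the $j$th coset.
Additivity gives $\sum\tr p_j=L\theta$.  Vectors of $K$ supported in
$\phi^{-1}[j,L)$ show that $\tr p_j\ge\theta_{L-j}$.  Therefore
$\sum|\tr p_j-\theta|\le2d$.

For $\lambda>0$ let $p^\lambda$ be the projection onto
$\{\sum\lambda^jx_j\mid x\in K\}$.  The rescaling commutes with $H_L$
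acting on the right and with every $Q_\h$.  So the rank of
$[Q_\h,p^\lambda]$, which is twice that of
$(1-p^\lambda)Q_\h p^\lambda$, is independent of $\lambda$.  The sum of
these ranks, taken over the $H_L$-orbits of half-spaces and measured
over the stabilizers in $H_L$, is $L\deg p$.  As $\lambda\to0$ we have
$p^\lambda\xi\to\xi$ for all $\xi$ in the image of $\bigoplus p_j$.  The
traces agree, so $p^\lambda\to\bigoplus p_j$ strongly, and we obtain
$\sum\deg p_j\le Ld$.  Hence for some $j$,
\[
\deg p_j+\sqrt L\,|\tr p_j-\theta|\le d+2d/\sqrt L .
\]
By compactness these projections have a limit point in $L^2$ as
$L\to\infty$.  It lies in $\mathcal P\cap W(N)$.
\end{proof}

In particular $D(H)$ is a division ring for each subgroup $H$ of a RAAG.
The next two lemmas control supports.

\begin{Lem}\label{LsuppR}
Let $A$ be a parabolic subgroup of a RAAG $G$.  The $A$-support of a
matrix over $R(G)$ is a matrix over $R(A)$.
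\end{Lem}
\begin{proof}
The free product $G^{(n)}$ of $n$ copies of $G$ amalgamated over $A$ is
a RAAG in which each copy is parabolic.  So the $n$th projection in
Lemma \ref{Lcopies} is over $R(G^{(n)})$ and has integer trace.  The
sequence therefore stabilizes, and \eqref{Econvex} finishes the proof.
\end{proof}

\begin{Lem}\label{Ldisjoint}
Let $G$ be a RAAG and $H\le G$.  Let $P\rtimes G$ be any semidirect
product, and let $K\supseteq\C$ be a division subring of $U(P)$
normalized by $G$.  Suppose $K$ and $G$ generate a division subring $F$
of $U(P\rtimes G)$.  Then elements of $F$ which are left independent
over $D(H)$ are left independent over $U(H)$.
\end{Lem}
\begin{proof}
Choose a central series $G=G_0\ge G_1\ge\cdots$ with free abelian
factors and trivial intersection, and order $G$ lexicographically.
Since $F_N\subseteq U(PN)$ for all $N\le G$, the ring $F$ has the
property in (A).  So we may identify $F$ with the division closure of
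$KG$ in the Malcev--Neumann ring $K((G))$.

Let $\Lambda_i$ be the subring of series whose support meets each coset
of $G_i$ in a finite set.  As in \cite{eizlicht}, $\bigcup\Lambda_i$ is
a division ring.  Indeed a nonzero element of it has, for large $i$, the
form $kg(1-b)$, with $k\in K$, $g\in G$ and $b\in\Lambda_i$ supported in
positive cosets of $G_i$; and then $\sum b^n\in\Lambda_i$.  Hence
$F\subseteq\bigcup\Lambda_i$.

Suppose the entries of $f\in F^k$ are left dependent over $U(H)$.
Choose $N=G_i$ with $f\in\Lambda_i^k$, and put $\Gamma=G/N$ and
$H_1=H\cap N$.  As $\Gamma$ is poly-$\Z$, the crossed product
$F_N*\Gamma$ is an Ore domain with quotient ring $F$.  So $fc$ is over
$F_N*\Gamma$ for some nonzero $c\in F_N*\Gamma$.  For a suitable nonzero
divisor $c'\in W(PN)$, the column $b=fcc'$ is over $W(PN)*\Gamma$.  The
matrix $m=E_H(bb^*)$ is supported on a finite set $B$ of cosets of
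$H_1$, and its range projection $q$ has $\tr q<k$.

We now use a F{\o}lner argument, as in \cite{elek}.  Choose a finite
$Z\subseteq H/H_1$ with $|BZ|\tr q<k|Z|$.  Then $m$ maps the vectors
supported on $Z$ into $\im q\cap\im1_{BZ}$, whose $H_1$-dimension is at
most $|BZ|\tr q$.  So $m$ is not injective on these vectors.  This gives
a nonzero row $y=\sum_ty_tt$ with $my^*=0$, where the $y_t$ are rows
over $W(H_1)$ and $t$ runs over finitely many elements of $H$ in
distinct cosets of $H_1$.  It follows that $yb=0$, and so $yfc=0$.

This equation holds in $U(PN)*\Gamma$.  The series ring
$U(PN)((\Gamma))$ contains the division ring $F_N((\Gamma))$, which
contains $F$.  Hence $yf=0$ in the series ring, that is,
\begin{equation}\label{Ecoeff}
\sum_ty_t\,(tf)_\gamma=0\qquad(\gamma\in\Gamma),
\end{equation}
where $(tf)_\gamma\in(KG)^k$ is the part of $tf$ supported on the coset
$\gamma$.

Elements of $U(P)$ which are independent over $\C$ are left independent
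over $U(G)$: after a common right multiplication they are bounded, and
then $E_G(\kappa\kappa'^*)=\tr(\kappa\kappa'^*)$ gives an invertible
Gram matrix.  So $KG$ has a left $\C H_1$-basis which is left
independent over $U(H_1)$.  In this basis \eqref{Ecoeff} is a linear
system in finitely many unknowns with coefficients in $\C H_1$.  Having
a nonzero solution over $U(H_1)$, it has one over the division ring
$D(H_1)$.  This yields a nonzero row $y'$ over $D(H)$ with $y'f=0$.
\end{proof}

Taking $P=1$, we see that for subgroups $H\le G$ of a RAAG,
\begin{equation}\label{EsuppD}
\text{the $H$-support of a matrix over $D(G)$ is a matrix over $D(H)$.}
\end{equation}

Now we show that an element of $R(G)$ is rational in any one generator,
provided new coefficients are allowed.  The tensor test for membership
used at the end of the proof is also used in \cite{yin}.

\begin{Lem}\label{Lstep}
Let $v$ be a generator of a RAAG $G$.  There is a RAAG $G^+\supseteq G$
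such that the diagonal embedding $\iota\colon G\to G\times G^+$ carries
$R(G)$ into the division subring $F$ of $R(G\times G^+)$ generated by
$(v,1)$ and $R(A_v\times G^+)$.
\end{Lem}
\begin{proof}
Form $G'$ from $G$ by adding two generators which commute with $v$ only.
Let $A$ and $C$ be the subgroups $A_v$ and $C_v$ of $G'$; then $W(C)$ is
a factor.  Let $G^+=\langle G',r\mid[r,C]=1\rangle$.  Each $u\in R(G)$
is the quotient of the bounded elements $(1+uu^*)^{-1}u$ and
$(1+uu^*)^{-1}$ of $R(G)$, so we need only consider bounded $u$.

\emph{Step 1: a tensor identity.}  Work in $G'$.  Let $\h$ be the side
of the edge from $A$ to $vA$ in $\T_v$ which contains $vA$.  Since
$W(C)$ is a factor, the operator $[Q_\h,u]$, having finite $C$-rank,
factors equivariantly through some $L^2(C)^m$.  An equivariant map
$L^2(C)^m\to L^2(G')$ is left multiplication by a row over
$L^2(G')\subseteq U(G')$.  Clearing denominators, we obtain
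\[
a[Q_\h,u]b=x1_Cy,
\]
where $a,b\in W(G')$ are nonzero divisors, and $x$ is a row and $y$ a
column of length $m$ over $W(G')$.  We may assume that $x=xz$, where $z$
is the $C$-support of $y$.  Conjugating by right translations gives
$a[Q_{g\h},u]b=x1_{Cg^{-1}}y$ for all $g\in G'$.  The edges at the base
vertex give
\[
1=1_A+\sum_{k\in A/C}Q_{k\h}+\sum_{k\in A/C}(1-Q_{kv^{-1}\h}).
\]
Commuting this with $u$, we find $\mathbf r1_A\mathbf c=0$, where
$\mathbf r=(a,-au,x,-xv)$ and $\mathbf c$ is the column
$(ub,b,y,v^{-1}y)$.  Hence $\mathbf rE_A(\mathbf c\mathbf c^*)=0$, so
$\mathbf r\otimes\mathbf c=0$ by \eqref{Esupport}.  Renaming $a^{-1}x$
and $yb^{-1}$ as $x$ and $y$, we have
\begin{equation}\label{Etensor}
u\otimes1-1\otimes u=x\otimes y-xv\otimes v^{-1}y
\quad\text{in }U(G')\otimes_{U(A)}U(G').
\end{equation}

\emph{Step 2: $xr^jy\in R(G^+)$ for all $j\in\Z$.}  Let
$\beta\in\C\langle r\rangle$ be self-adjoint, and put
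$w=(1+i\epsilon\beta)(1-i\epsilon\beta)^{-1}$ for $\epsilon>0$.  We have
$G^+=A*_C(C\times\langle v,r\rangle)$, and $wv$ is a Haar unitary free
from $r$.  So there is a trace preserving automorphism $\Theta$ of
$W(G^+)$ which fixes $A$ and $r$ and takes $v$ to $wv$.  It extends to
$U(G^+)$.  We claim that $\deg\Theta(u)$ is bounded independently of
$\epsilon$.

Let $g\ne v,r$ be a generator.  Then $\Theta$ fixes $g$ and preserves
$W(A_g)$ and $W(C_g)$.  For the half-space $\h'$ of $\T_g$ analogous to
$\h$, the image of $Q_{\h'}$ is the closed span of the words
$a_0g^{e_1}a_1\cdots a_{n-1}g^{e_n}$ with $n\ge1$, $e_i=\pm1$,
$e_n=-1$, $a_i\in W(A_g)$, and $E_{C_g}(a_i)=0$ when $e_i=-e_{i+1}$.  So
the unitary induced by $\Theta$ commutes with $Q_{\h'}$ and preserves
$C_g$-dimension.  Hence $d_{\h'}(\Theta(u))=d_{\h'}(u)$.

If $g$ is $v$ or $r$, then $Q=Q_{\h'}$ commutes with $W(A)$, and hence
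with the $A$-support of $\mathbf c$.  Therefore
$\Theta(\mathbf r)Q\Theta(\mathbf c)=0$.  This expresses
$\Theta(a)[Q,\Theta(u)]\Theta(b)$ as a sum of $m$ two-sided multiples of
$[Q,wv]$.  So $d_{\h'}(\Theta(u))\le m\,d_{\h'}(wv)$, and
$\deg w\le2\deg\beta$.  The claim follows.

Applying $p\otimes q\mapsto\Theta(p)q$ to \eqref{Etensor} gives
$\Theta(u)-u=\Theta(x)(1-w)y$.  As $\epsilon\to0$, the automorphism
$\Theta$ tends to the identity pointwise in measure, so
$(\Theta(u)-u)/\epsilon\to-2ix\beta y$ in measure.  By Lemma
\ref{Ldeg}(iii), $x\beta y\in R(G^+)$.  Step 2 follows by linearity.

\emph{Step 3: replacing $y$ by a column over $R(G^+)$.}  The subgroup
$N$ generated by the groups $G'_j=r^jG'r^{-j}$ is their free product
amalgamated over $C$, and $G^+=N\rtimes\langle r\rangle$.  Put
$x_j=r^jxr^{-j}$ and $y_j=r^jyr^{-j}$, so that $x_iy_j\in R(G^+)$.  Let
$X_n$ be the matrix with rows $x_1,\dots,x_n$.  Since $X_n=X_nz$, Lemma
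\ref{Lcopies} gives
\[
\rk X_n=\lim_{l\to\infty}\rk\bigl(X_n(y_1,\dots,y_l)\bigr).
\]
By Lemma \ref{Ldiv} this is an integer, and it is at most $m$.  Choose
$n$ with $\rk X_{n+1}=\rk X_n$.  The matrix with rows $x_0,\dots,x_n$ is
conjugate to $X_{n+1}$, so $x=x'X_n$ for some row $x'$ over $U(N)$.  Put
$y'=X_ny$, a column over $R(G^+)\cap U(N)$.

\emph{Step 4.}  Let $\rho\colon N\to G$ be the retraction which kills
the two generators added to $G$, and also $r^jgr^{-j}$ for each $j\ne0$
and each generator $g\notin C$ of $G'$.  Extend $\iota$ to $N$ by
$\iota(n)=(\rho(n),n)$.  The map $f\colon G^+\to G$ given by
$f(nr^j)=\rho(n)$ is $N$-equivariant, and $f(hg)\in\{f(h),f(h)g\}$ for
each $h\in G^+$ and each generator $g$.  For each generator $g$ of $G$
it therefore induces a map from the tree $\T_g$ of $G^+$ to that of $G$,
to which Lemma \ref{Lpull} applies.  The trees of $G\times G^+$ are
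those of its two factors.  So by Lemma \ref{Ldeg}(iv), $\iota$ carries
$R(G^+)\cap U(N)$ into $R(G\times G^+)$.

Suppress $\iota$ from the notation, and put $U=U(G\times G^+)$,
$\sigma=(v,1)$ and $\hat A=A_v\times G^+$, with $A_v\le G$.  The image
of $A$ lies in $\hat A$, and the image of $v$ is $\sigma\cdot(1,v)$.
Both $(1,v)$ and the entries of $X_n$ lie in $U(C_v\times G^+)$, so they
lie in $U(\hat A)$ and commute with $\sigma$.  Thus \eqref{Etensor}
gives
\[
u\otimes1-1\otimes u=x'\otimes y'-x'\sigma\otimes\sigma^{-1}y'
\quad\text{in }U\otimes_{U(\hat A)}U.
\]
The right hand tensor factors all lie in $R(G\times G^+)$.  By
\eqref{Esupport} and Lemma \ref{LsuppR}, the identity already holds in
$U\otimes_{R(\hat A)}U$, and hence in $U\otimes_FU$.  There its right
side vanishes.  As $F$ is a division ring, $u\otimes1=1\otimes u$ forces
$u\in F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}(i)]
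We have seen that $D(G)\subseteq R(G)=R'(G)$.  We claim that for RAAGs
$G$ and $P$, there are a RAAG $P'$ and a homomorphism
$\pi\colon G\times P\to P'$ such that $g\mapsto(g,\pi(g))$ carries
$R(G\times P)$ into the division ring generated by $G\times1\times1$ and
$R(P\times P')$.  We induct on the number of generators of $G$, the case
$G=1$ being trivial.  Apply Lemma \ref{Lstep} to $G\times P$ and a
generator $v$ of $G$, and let $P_1=(G\times P)^+$.  This carries
$R(G\times P)$ into the division ring generated by $v$ and
$R(A_v\times P\times P_1)$.  Then apply the inductive hypothesis to
$A_v$ and $P\times P_1$, and extend the resulting homomorphism by
$v\mapsto1$.  The composite embedding proves the claim.

Now let $G$ be a RAAG, take $P=1$, and put $\iota(g)=(g,\pi(g))$.  Then
$G\times P'=P'\rtimes\iota(G)$, and $\iota(R(G))$ lies in the division
ring generated by $R(P')$ and $\iota(G)$.  For $u\in R(G)$, the elements
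$1$ and $\iota(u)$ are dependent over $U(\iota(G))$.  By Lemma
\ref{Ldisjoint} they are dependent over $D(\iota(G))$, so $u\in D(G)$.

In general let $H$ be a normal subgroup of finite index in $G$ which
embeds in a RAAG $A$ as in the definition of a virtually special action.
After a translation we may assume that $o$ is the vertex $1$.  By
\eqref{Econvex} and Lemma \ref{Ldisjoint}, $R(H)=D(A)\cap U(H)=D(H)$.
If $u\in R(G)$ is bounded and $g\in G$, then compressing
$[Q_\h,ug^{-1}]$ to $L^2(H)$ shows that $E_H(ug^{-1})\in R(H)$.  Summing
over a transversal, $u=\sum E_H(ug^{-1})g\in D(G)$.  Every element of
$R(G)$ is a quotient of bounded ones, so $R(G)=D(G)$.
\end{proof}

We turn to the bounded elements of $D(G)$.  Say that a subgroup $G$ of a
RAAG has \emph{property} (L) if $D(G)\cap W(G)=S(G)$.  In this case the
kernel and range projections of matrices over $S(G)$ are over $S(G)$.
Say that $H\le G$ is \emph{tame} in $G$ if for each matrix $f$ over
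$S(G)$ there is a matrix $h$ over $S(H)$ such that
\[
ff^*\lesssim hh^*\lesssim E_H(ff^*).
\]
Tameness is clearly transitive.  Subgroups of finite index are tame: if
$f=\sum f_gg$ over a transversal, take for $h$ the block row $(f_g)$.

The following setting is in force in the next three lemmas.  The group
$G$ is a hyperbolic subgroup of a RAAG, and acts on a tree without
inversions and with one orbit of edges.  A fixed edge $\varepsilon$ has
stabilizer $C$, and its endpoints $o_0,o_1$ have stabilizers $A_0,A_1$.
We assume that $C$ is malnormal and quasiconvex in $G$, that $C$ is tame
in $A_0$ and in $A_1$, and that $C$, $A_0$ and $A_1$ have property (L).

Put $G_{ij}=\{g\mid go_j=o_i\}$.  A \emph{vertex matrix} is a block
matrix $(m_{ij})_{i,j=0,1}$ over $W(G)$ in which $m_{ij}$ is supported
on $G_{ij}$.  It is \emph{rational} if each $m_{ij}$ is over $S(A_i)g$
with $g\in G_{ij}$, or is zero.  If $G_{01}$ is empty, a vertex matrix
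is just a pair of matrices over $W(A_0)$ and $W(A_1)$.  If
$t\in G_{01}$, conjugation by $1\oplus t$ turns vertex matrices into
matrices over $W(A_0)$.  In both cases the kernel projection of a
rational vertex matrix is again one.  Since $C\cap G_{01}$ is empty,
$E_C$ takes vertex matrices to block diagonal matrices.

A \emph{vertex space} is a subspace $V\subseteq L^2(G)^k\oplus L^2(G)^k$
whose projection $e$ is a rational vertex matrix.  It defines the
\emph{system} $K=\{x\mid(x,x)\in V\}$, and by the $C$-support of $K$ we
mean that of its projection.  Call $V$ \emph{good} if $E_C(e)$ is
invertible over $W(C)$.  Call a vertex matrix $\alpha$ \emph{admissible}
if $E_C(\alpha)=0$ and $\im(1+\alpha)\subseteq V$.  If there is an
admissible $\alpha$ then $V$ is good, because
$e\gtrsim(1+\alpha)(1+\alpha)^*$.

\begin{Lem}\label{Lavoid}
Let $V$ be a good vertex space.
\begin{enumerate}[\normalfont (i)]
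\item For each projection $w\in W(C)$ of sufficiently small trace, there
is an admissible $\alpha$ with $w\alpha=0$.
\item If $\delta=\delta_0\oplus\delta_1$ has dense image, where
$\delta_0,\delta_1$ are $k\times l$ matrices over $S(C)$, then the
vertex space $\delta^{-1}(V)$ is good.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) The matrix $\alpha_0=eE_C(e)^{-1}-1$ is admissible.  By Lemma
\ref{Lmal}(ii) there is $c>0$ such that $wew\ge cw$ whenever $\tr w$ is
small.  Let $m$ be the inverse of $wew$ in the corner cut out by $w$,
and put $\beta=1+\alpha_0-em\alpha_0$.  Then $\im\beta\subseteq V$ and
$w\beta=w$.  Moreover
\[
\|E_C(\beta)-1\|\le c^{-1}\|E_C(\alpha_0^*w\alpha_0)\|^{1/2},
\]
which is less than $1$ for small $\tr w$ by Lemma \ref{Lmal}(i).  Take
$\alpha=\beta E_C(\beta)^{-1}-1$.  Since $wE_C(\beta)=w$, we have
$w\alpha=0$.

(ii) Let $\delta^+$ be a block diagonal right inverse of $\delta$ over
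$U(C)$.  Choose $w$ and $\alpha$ as in (i) with $\delta^+(1-w)$ bounded,
and put $\alpha'=\delta^+(1-w)\alpha\delta$.  Then $E_C(\alpha')=0$ and
$\delta(1+\alpha')=(1+\alpha)\delta$, so $\alpha'$ is admissible for
$\delta^{-1}(V)$.
\end{proof}

The next lemma produces a spectral gap.  Its proof uses the Riccati
iteration of linear control theory, and the orientation of the tree
which underlies Connes's operator.

\begin{Lem}\label{Lgap}
Let $V$ be a good vertex space whose system $K$ has $C$-support $1$.
Then the projection $p$ onto $K$ is over $S(G)$, and
$p\lesssim e_{ii}\lesssim E_{A_i}(p)$ for $i=0,1$.
\end{Lem}
\begin{proof}
Let $J$ interchange the two summands of
$\HH=L^2(G)^k\oplus L^2(G)^k$, and put $j=(1+J)/2$.  The projection onto
$V\cap\im j$ is
$\mathbf p=\frac12\left(\begin{smallmatrix}p&p\\p&p\end{smallmatrix}\right)$.
Let $\mathcal C$ be the algebra of block diagonal matrices over $W(C)$,
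and write $\bar B=JBJ$ for $B\in\mathcal C$.

A \emph{flag} is an edge together with one of its endpoints, and
$\bar\eta$ denotes the other flag on the edge of $\eta$.  Assign to
$g\in G$ in the $i$th summand the flag $g^{-1}(\varepsilon,o_i)$.  Then
$\HH=\bigoplus\HH_\eta$.  Let $\HH_o$ be the sum of the $\HH_\eta$ over
the flags at a vertex $o$.  The algebra $\mathcal C$ preserves each
$\HH_\eta$, and $J$ interchanges $\HH_\eta$ with $\HH_{\bar\eta}$.  A
vertex matrix $\alpha$ preserves each $\HH_o$, and its compression to
$\HH_\eta$ is $E_C(\alpha)$.

\emph{Step 1: the iteration.}  Given $B\ge1$ in $\mathcal C$, let $m$ be
the inverse of $e\bar Be$ in the corner cut out by $e$.  As $V$ is good,
$E_C(m)$ is invertible.  Put
\[
\alpha_B=mE_C(m)^{-1}-1,\qquad
\mathcal R(B)=1+E_C(\alpha_B^*\bar B\alpha_B).
\]
Then $\alpha_B$ is admissible.  For a flag $\eta$ at $o$ and
$\xi\in\HH_\eta$, we have
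\begin{equation}\label{Emin}
\langle\mathcal R(B)\xi,\xi\rangle=\min\Bigl\{\|\xi\|^2+
\sum_{\zeta\ne\eta}\langle\bar Bx_\zeta,x_\zeta\rangle
\Bigm| x\in e\HH_o,\ x_\eta=\xi\Bigr\}.
\end{equation}
Indeed the minimum is attained at $x=(1+\alpha_B)\xi$, because
$e\bar Bx=eE_C(m)^{-1}\xi$ is orthogonal to each $x'\in e\HH_o$ with
$x'_\eta=0$.  Thus $\mathcal R$ is monotone, and the sequence $B_0=1$,
$B_{n+1}=\mathcal R(B_n)$ increases.

If $x\in\im\mathbf p$, then \eqref{Emin} gives
\[
\langle B_{n+1}x_\eta,x_\eta\rangle\le\|x_\eta\|^2+\sum_{\zeta\ne\eta}
\langle B_nx_{\bar\zeta},x_{\bar\zeta}\rangle,
\]
where $\zeta$ runs over the flags at the vertex of $\eta$.  On iterating
this, no edge is met twice, so
$\langle B_nx_\eta,x_\eta\rangle\le\|x\|^2$.  Taking $x=\mathbf p\xi$
with $\xi\in\HH_\eta$, we get $\nu B_n\nu\le4$, where
$\nu=E_C(p)\oplus E_C(p)$.  By hypothesis $\nu$ is injective.  Choose
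$w$ and $\alpha$ as in Lemma \ref{Lavoid}(i) with $\nu^{-1}(1-w)$
bounded.  Then $(1-w)B_n(1-w)$ is bounded uniformly in $n$, and by
\eqref{Emin},
\[
B_{n+1}\le1+E_C(\alpha^*\bar B_n\alpha)
\le1+\|\alpha\|^2\,\|(1-w)B_n(1-w)\|.
\]
Hence $B_n$ converges strongly to some $B\in\mathcal C$, and
$B=\mathcal R(B)$.

\emph{Step 2: the spectral radius.}  From now on put $\alpha=\alpha_B$.
Its entries lie in the C*-algebra generated by $G$ and $W(C)$.  Define
positive maps on $\mathcal C$ by
\[
\Phi(x)=E_C(\alpha^*\bar x\alpha),\qquad\Psi(x)=JE_C(\alpha x\alpha^*)J.
\]
They are adjoint with respect to the trace.  From $B=1+\Phi(B)$ we get
$\sum\Phi^n(1)\le B$, so $\tr\Psi^n(1)=\tr\Phi^n(1)\to0$.  Lemma
\ref{Lmal}(i) gives
$\|\Phi^{n+1}(1)\|\le\frac12\|\Phi^n(1)\|+c\tr\Phi^n(1)$, and likewise
for $\Psi$.  Therefore $\|\Phi^n(1)\|$ and $\|\Psi^n(1)\|$ tend to $0$.

Fix a vertex $o$.  Let $\Pi$ be the projection onto the sum of those
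$\HH_\eta$ for which the vertex of $\eta$ is the endpoint of its edge
farther from $o$.  Each edge has exactly one such flag, and each vertex
has at most one.  So $J\Pi J=1-\Pi$, and $\Pi\beta\Pi=E_C(\beta)\Pi$ for
every vertex matrix $\beta$.  For $M=J\alpha$ and $x\in\mathcal C$, it
follows that
\[
(1-\Pi)M\Pi=0,\quad\Pi M^*xM\Pi=\Phi(x)\Pi,\quad
(1-\Pi)MxM^*(1-\Pi)=\Psi(x)(1-\Pi).
\]
Thus $M$ is block triangular, and the $n$th powers of its diagonal
blocks have norms at most $\|\Phi^n(1)\|^{1/2}$ and
$\|\Psi^n(1)\|^{1/2}$.  So $M$ has spectral radius less than $1$.

\emph{Step 3.}  Put $Z=(1+\alpha)(1-M)^{-1}$, so that
$\im Z\subseteq V$.  Since $(1-J)(1+\alpha)=(1-J)(1-M)$, we have
$(1-J)Z=1-J$.  Hence $V+\im j=\HH$, and $e+j$ is invertible.  The
self-adjoint operator $2e(e+j)^{-1}j=2e-2e(e+j)^{-1}e$ has image in
$V\cap\im j$ and is the identity there.  So it equals $\mathbf p$, and
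$p$ is over $S(G)$.

The inequality $p\lesssim e_{ii}$ comes from $\mathbf p\le e$.  For the
other, put $Y=e+ZJe$.  Then $eY=Y$ and $(1-J)Y=0$, so
$YY^*\lesssim\mathbf p$.  Take $o=o_i$.  We have
$Je\HH_o\subseteq\im\Pi\subseteq\HH_o^\perp$, while $M$ preserves
$\im\Pi$ and $1+\alpha$ preserves $\HH_o^\perp$.  Hence the compression
of $Y$ to $\HH_o$ is $e$, and so $e\lesssim\mathbf p$ after compression
to $\HH_o$.  Compressing further to the subspace $L^2(A_i)^k$ of the
$i$th summand gives $e_{ii}\lesssim E_{A_i}(p)$.
\end{proof}

We can now pass from the vertex groups to $G$.

\begin{Lem}\label{Lcomb}
The group $G$ has property \textup{(L)}, and $A_0$ and $A_1$ are tame in
$G$.
\end{Lem}
\begin{proof}
\emph{Step 1.}  Let $K\subseteq L^2(G)^k$ be the system of a vertex
space $V$.  We construct a matrix $c$ over $S(C)$ such that
$K'=c^{-1}(K)$ is a system to which Lemma \ref{Lgap} applies, and
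$cK'=K$.

By \eqref{EsuppD} and property (L) for $C$, the $C$-support $z$ of $K$
is over $S(C)$.  Intersecting $V$ with $\im(z\oplus z)$, we may assume
that $e\le z\oplus z$.  Removing group elements from the right of the
$i$th block row of $e$ shows that $e_{ii}=f_if_i^*$ with $f_i$ over
$S(A_i)$.  By tameness there is $h_i$ over $S(C)$ with
$e_{ii}\lesssim h_ih_i^*\lesssim E_C(e_{ii})$.  Then
$K\subseteq\im h_i$, and the range projection of $h_i$ is $z$.  Adding
zero columns, we may assume that $h_0$ and $h_1$ have the same size.
Put $h=h_0\oplus h_1$, so that $e\lesssim hh^*\lesssim E_C(e)$.

Let $q$ be the range projection of $h^*$.  Then $e=hf$ for a vertex
matrix $f=qf$, and $hE_C(ff^*)h^*\gtrsim hh^*$ gives
$E_C(ff^*)\gtrsim q$.  The image of $ff^*+1-q$ lies in $h^{-1}(V)$, so
this vertex space is good.

Let $\delta_0,\delta_1$ be the two block rows of the kernel projection
of $(h_0,-h_1)$, and put $c=h_0\delta_0=h_1\delta_1$.  These matrices
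are over $S(C)$, and $\im c=\im h_0\cap\im h_1\supseteq K$.  Since $h_0$
and $h_1$ have the same range projection, each $\delta_i$ is onto over
$U(C)$, and so has dense image.  By Lemma \ref{Lavoid}(ii),
$V'=(c\oplus c)^{-1}(V)$ is good.  Its system is $K'=c^{-1}(K)$, and
$cK'=K$.  Finally, suppose a row $y$ over $U(C)$ annihilates $K'$.  Then
it annihilates $\ker c$, so $y=y'c$ with $y'$ over $U(C)$.  Now $y'$
annihilates $K$, so $y'z=0$ and $y=0$.  Thus $K'$ has $C$-support $1$.

\emph{Step 2.}  Let $a$ be a matrix over $S(G)$, and write
$a=b_1T^{-1}b_2$ with $b_1,b_2,T$ over $\C G$ and $T$ invertible over
$W(G)$.  The equation $ax=0$ is equivalent to $Tx'=b_2x$, $b_1x'=0$.
Write each group element which occurs here as a word in
$\bigcup G_{ij}$, and introduce a new unknown for each suffix applied to
each coordinate.  Every equation then either has constant coefficients
or has the form $\xi'=g\xi$ with $g\in G_{ij}$.  Therefore
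$K=\{(x,nx)\mid ax=0\}$ is a system, for some matrix $n$ over $S(G)$.

Take $c$ and $K'$ as in Step 1.  By Lemma \ref{Lgap} the projection $p'$
onto $K'$ is over $S(G)$, and hence so is the projection $p''$ onto
$K'\ominus\ker c$.  Let $c_1$ consist of the rows of $c$ which
correspond to $x$.  Then $m=c_1p''$ maps $\im p''$ bijectively onto
$\ker a$.  So the kernel projection of $a$ is
$m(m^*m+1-p'')^{-1}m^*$, and it is over $S(G)$.

\emph{Step 3.}  For nonzero $a,b\in S(G)$, a nonzero column of the
kernel projection of $(a,-b)$ gives a nonzero common right multiple.
Taking adjoints too, we see that $S(G)$ is an Ore domain, with quotient
ring $D(G)$.  Let $u\in D(G)\cap W(G)$, and write $u=s^{-1}a$ with
$a,s\in S(G)$.  The graph of $u$ is the kernel of $(a,-s)$, and its
projection has $(1+u^*u)^{-1}$ and $u(1+u^*u)^{-1}$ among its entries.
These lie in $S(G)$, and the first is invertible in $W(G)$.  Hence
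$u\in S(G)$, which proves (L).

Given a matrix $f$ over $S(G)$, apply Step 2 to $a=(f,-1)$.  A block
$c_2$ of rows of $c$ maps $K'$ onto $\im f$, so
$ff^*\lesssim c_2p'c_2^*\lesssim ff^*$.  Let $e'$ be the projection onto
$V'$, and write $e'_{ii}=f_i'f_i'^*$ with $f_i'$ over $S(A_i)$.  By
Lemma \ref{Lgap}, the matrix $h=c_2f_i'$ satisfies
\[
ff^*\lesssim hh^*\lesssim c_2E_{A_i}(p')c_2^*\lesssim E_{A_i}(ff^*).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}(ii) and (iii)]
If $G$ is not hyperbolic, then by (D) it has a subgroup
$H=\langle x,y\rangle\cong\Z^2$.  The element
$|1-x|^2/(|1-x|^2+|1-y|^2)$ lies in $D(H)\cap W(H)$.  It does not agree
almost everywhere with a continuous function on the torus.  Since
$E_H(C_r^*(G))=C_r^*(H)$, it is not in $C_r^*(G)$, let alone in $S(G)$.

Now let $G$ be hyperbolic.  Part (iii) follows from (ii), since
$u=(1+uu^*)\cdot(1+uu^*)^{-1}u$ and similarly on the other side.  To
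prove (ii) we may pass to a normal subgroup of finite index, by the
decompositions of $D(G)$ and $S(G)$ in Section 2.  So assume that $G$
lies in a RAAG as in the definition.  Then $G$ inverts no hyperplane,
and no hyperplane crosses one of its translates.  For a hyperplane
stabilizer $C$, the set $\{g\notin C\mid C\cap gCg^{-1}\ne1\}$ is closed
in the profinite topology, by (B) and (C).  Passing to a further normal
subgroup of finite index, we may therefore assume that all hyperplane
stabilizers are malnormal.

Call the $G$-orbits of hyperplanes \emph{colours}.  A \emph{piece} is a
pair $(H,Y)$, where $H\le G$ acts cocompactly on a nonempty convex
subcomplex $Y$ of $X$.  Such an $H$ is quasiconvex, and hence
hyperbolic.  If $\W$ is an $H$-invariant family of hyperplanes crossing
$Y$, then deleting the open carriers of $\W$ cuts $Y$ into convex
components $Z$, and each $(H_Z,Z)$ is a piece.  We prove the following
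by induction on the set $\Sigma$ of colours which cross $Y$.
\begin{quote}
For each piece $(H,Y)$, the group $H$ has property (L), and $H'$ is tame
in $H$ whenever $(H',Y')$ is a piece with $H'\le H$ and $Y'\subseteq Y$.
\end{quote}
The case $(G,X)$ gives the theorem.  If $\Sigma$ is empty then $H=1$.
So assume the assertion for all proper subsets of $\Sigma$, and consider
pieces whose colours lie in $\Sigma$.

Fix $\sigma\in\Sigma$.  We first show that $H$ has (L), and that $H_Z$
is tame in $H$ whenever $Z$ is a component for a family $\W$ of colour
$\sigma$.  We induct on the number of $H$-orbits of hyperplanes of
colour $\sigma$ which cross $Y$.  If there are none, the outer induction
applies.  Otherwise choose one, lying in $\W$ if $\W$ is nonempty.  It
is dual to a tree on which $H$ acts with one orbit of edges, and the
edge group $C$ is malnormal and quasiconvex in $H$.  The vertex groups
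$A_i$ belong to pieces $(A_i,Z_i)$ with fewer orbits of colour $\sigma$,
so they have (L).  The group $C$ acts cocompactly on the side of the
carrier of its hyperplane which lies in $Z_i$.  This side is convex, and
is contained in a component $Z_i'$ of $Z_i$ cut along all hyperplanes of
colour $\sigma$.  By the outer induction, $C$ has (L) and is tame in the
stabilizer of $Z_i'$.  By the inner induction, that stabilizer is tame
in $A_i$.  Lemma \ref{Lcomb} now shows that $H$ has (L) and that each
$A_i$ is tame in $H$.  If $\W$ is nonempty, then $H_Z$ is tame in a
conjugate of some $A_i$ by the inner induction, and hence is tame in
$H$.  This completes the inner induction.  Cutting one colour at a time,
we conclude that $H_Z$ is tame in $H$ for every invariant family $\W$.

It remains to treat a general $(H',Y')$, and for this we use
separability in the manner of \cite{hagwise}.  Let $\W_0$ consist of the
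hyperplanes dual to edges of $Y$ with exactly one endpoint in $Y'$.
They form finitely many $H'$-orbits, and by convexity none of them
crosses $Y'$.  For $\mathfrak w\in\W_0$, the set of $g\in H$ such that
$g\mathfrak w$ crosses $Y'$ is a finite union of double cosets
$H'gH_{\mathfrak w}$, and does not contain $1$.  By (B), some normal
subgroup $N$ of finite index in $H$ misses all these sets, and then so
does $H''=H'N$.  Hence $Y'$ is a component of $Y$ cut along $H''\W_0$.
Its stabilizer in $H''$ is therefore tame in $H''$, and contains $H'$
with finite index.  Since $H''$ has finite index in $H$, it follows that
$H'$ is tame in $H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agol}
I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by
I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013),
1045--1087.

\bibitem{bmm}
E.~I. Bunina, A.~Miasnikov and K.~Muliarchyk, \emph{The strong Atiyah
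conjecture for torsion-free subgroups of hyperbolic groups},
arXiv:2612.29630.

\bibitem{cohn}
P.~M. Cohn, \emph{Free rings and their relations}, second ed., Academic
Press, London, 1985.

\bibitem{connes}
A.~Connes, \emph{Noncommutative geometry}, Academic Press, San Diego,
1994.

\bibitem{duchkrob}
G.~Duchamp and D.~Krob, \emph{The lower central series of the free
partially commutative group}, Semigroup Forum \textbf{45} (1992),
385--394.

\bibitem{duchreut}
G.~Duchamp and C.~Reutenauer, \emph{Un crit\`ere de rationalit\'e
provenant de la g\'eom\'etrie non commutative}, Invent. Math.
\textbf{128} (1997), 613--622.

\bibitem{eizlicht}
A.~Eizenbud and A.~I. Lichtman, \emph{On embedding of group rings of
residually torsion free nilpotent groups into skew fields}, Trans. Amer.
Math. Soc. \textbf{299} (1987), 373--386.

\bibitem{elek}
G.~Elek, \emph{On the analytic zero divisor conjecture of Linnell},
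Bull. London Math. Soc. \textbf{35} (2003), 236--238.

\bibitem{genevois}
A.~Genevois, \emph{Algebraic characterisation of relatively hyperbolic
special groups}, arXiv:1709.01258.

\bibitem{gmrs}
R.~Gitik, M.~Mitra, E.~Rips and M.~Sageev, \emph{Widths of subgroups},
Trans. Amer. Math. Soc. \textbf{350} (1998), 321--329.

\bibitem{hagwise}
F.~Haglund and D.~T. Wise, \emph{Special cube complexes}, Geom. Funct.
Anal. \textbf{17} (2008), 1551--1620.

\bibitem{hughes}
I.~Hughes, \emph{Division rings of fractions for group rings}, Comm.
Pure Appl. Math. \textbf{23} (1970), 181--188.

\bibitem{jzla}
A.~Jaikin-Zapirain and D.~L\'opez-\'Alvarez, \emph{The strong Atiyah and
L\"uck approximation conjectures for one-relator groups}, Math. Ann.
\textbf{376} (2020), 1741--1793.

\bibitem{linnell}
P.~A. Linnell, \emph{A rationality criterion for unbounded operators},
J. Funct. Anal. \textbf{171} (2000), 115--121.

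\bibitem{los}
P.~Linnell, B.~Okun and T.~Schick, \emph{The strong Atiyah conjecture
for right-angled Artin and Coxeter groups}, Geom. Dedicata \textbf{158}
(2012), 261--266.

\bibitem{lueck}
W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry
and $K$-theory}, Springer, Berlin, 2002.

\bibitem{minasyan}
A.~Minasyan, \emph{Separable subsets of GFERF negatively curved groups},
J. Algebra \textbf{304} (2006), 1090--1100.

\bibitem{miyagawa}
A.~Miyagawa, \emph{A characterization of rationality in free
semicircular operators}, arXiv:2109.08841.

\bibitem{yin}
S.~Yin, \emph{Rationality criteria of affiliated operators},
arXiv:2611.39381.

\end{thebibliography}
\end{document}
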